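\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Branching diffusion representation of semi-linear elliptic PDEs without smallness or boundary decay conditions}
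\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Dirichlet problems for semi-linear elliptic PDEs whose generator is a polynomial, or an entire function, of the unknown and its gradient. The known branching diffusion representations require the problem to be small and the gradient term to vanish at the boundary. We remove both conditions. Given an approximation of fixed accuracy, every non-degenerate solution is the exact expectation of a functional of a branching diffusion, with finite variance and finite mean population. Non-degeneracy is also necessary for such a formula to persist, on the same tree, under perturbations of the source term. For monotone generators no approximation has to be given. If in addition the generator does not involve the gradient, the variance and the mean population are bounded independently of the dimension.
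\end{abstract}

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{equation}\label{eq:pde}
\cL u+f(\cdot,u,Du)=0~~\text{in }\cO,\qquad u=h~~\text{on }\partial\cO,
\end{equation}
where $\cO\subset\R^d$ is a bounded domain, $\cL$ generates a diffusion and $f$ is a power series in $(u,Du)$. Standard examples are the Poisson--Boltzmann equation, the stationary Burgers equation and Hamilton--Jacobi--Bellman equations with quadratic Hamiltonian. We ask which solutions can be written as the expectation of a functional of a branching diffusion with finite variance and finite mean population. These two properties allow the Monte Carlo method to reach an error $\eps$ with $O(\eps^{-2})$ particles.

Backward stochastic differential equations represent the solution of \eqref{eq:pde} under monotonicity and growth conditions, see Darling and Pardoux~\cite{DP}. They allow large data, but do not directly give a random variable which can be sampled. Branching diffusions do. Their use goes back to Skorokhod~\cite{Sk}, Watanabe~\cite{Wa} and McKean~\cite{McK}. Henry-Labord\`ere \textit{et al.}~\cite{HTT,HOTTW} treated parabolic PDEs with general polynomial generators, using marked particles for the gradient. Bossy \textit{et al.}~\cite{Bo} treated elliptic PDEs without gradient term.

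Our starting point is the work of Agarwal and Claisse~\cite{AC}, who allow monomials in $u$ and in directional derivatives $b_i\cdot Du$. Their Theorem~4.1 represents a solution by a product over the particles, under an integrability hypothesis. They verify this hypothesis in $L^q$ under two restrictions \cite[Section~4.2]{AC}. First, the gradient term vanishes at the boundary: $|b_i(x)|\le C\,d(x,\partial\cO)^{2-1/q}$. This excludes both $|Du|^2$ and $u\,\partial_1u$. Second, the data or the domain are small. Restrictions of both kinds remain in the extension to fractional Laplacians by Penent and Privault~\cite{PP}. For non-linearities given by an offspring generating function, without gradient, Liao \textit{et al.}~\cite{Liao} recently reduced the population by means of given sub- and supersolutions. In another direction, Beck \textit{et al.}~\cite{BGJ} solve gradient-free elliptic PDEs on $\R^d$ with a Lipschitz, strictly monotone non-linearity by multilevel Picard iteration. Their scheme is biased and costs at most $\kappa d^\kappa\eps^{-\kappa}$, where $\kappa$ depends on the non-linearity.

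Our aim is to remove both restrictions of \cite{AC}, with the same regularity assumptions on $\cL$, $\cO$ and $h$, and to identify the remaining obstruction. Theorem~\ref{thm:main} represents every solution whose linearized problem has trivial kernel, including unstable ones. The construction takes as input an approximation of the solution. This input selects the solution when there are several, and its accuracy does not depend on the accuracy sought. The same theorem shows that a degenerate solution has no representation with finite variance and finite mean size which persists, on the same tree, when the source term is perturbed. For monotone generators, Theorem~\ref{thm:mono} needs only a bound on the solution. When there is no gradient term, Theorem~\ref{thm:free} needs no information on the solution and its constants do not depend on the dimension.

Our functionals are computed from the leaves to the root by sums and products, rather than as a single product. Recursive functionals also appear in the voting models of An \textit{et al.}~\cite{AHR} for parabolic PDEs. Near the boundary we use the localized weights of Thalmaier~\cite{Th} and Thalmaier and Wang~\cite{TW}, see also Delarue~\cite{De} and Gobet~\cite{Go}. At distance $\delta$ from the boundary such a weight is of order $1/\delta$. However, after a control variate is subtracted, it contributes only with probability of order $\delta$, so that an average over $1/\delta$ particles has bounded moments.

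Several other ingredients are borrowed. Splitting and Russian roulette are classical~\cite{HH}. Expansion around an approximate solution is used by Gobet and Maire~\cite{GM} for linear problems, and Bouchard \textit{et al.}~\cite{BTWZ} combine Picard iteration with branching. Cancellation of signed particles on a discrete set is familiar in quantum Monte Carlo~\cite{BTA}. Our converse adapts the proof of Bernstein's inverse approximation theorem, in the spirit of Nacu and Peres~\cite{NP}.

Section~\ref{sec:def} sets up the problem and the branching mechanism. Section~\ref{sec:free} treats generators without gradient and Section~\ref{sec:grad} the general case. Examples are given in Section~\ref{sec:ex}. The automatic differentiation formula is proved in Appendix~\ref{app}.

\subsection{Notations}

We write $\delta(x)$ for the distance from $x$ to $\partial\cO$. Gradients are row vectors. The supremum norm, taken over all components, is $\|\cdot\|_\infty$, the associated operator norm is $\|\cdot\|$, and the norm of $\cC^{1,\alpha}(\bar\cO)$ is $\|\cdot\|_{1,\alpha}$, where $0<\alpha<1$. For a multi-index $l$ we put $|l|=\sum_il_i$ and $v^l=\prod_iv_i^{l_i}$. An arbitrary exponent $q\in[2,\infty)$ is fixed throughout. Constants $C$ may change from line to line and never depend on the starting point.

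\section{Problem Definition}\label{sec:def}

\subsection{The Class of PDEs}

Let $X^x$ solve $dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t$ with $X_0=x$, where $W$ is a $d$-dimensional Brownian motion. Let $\cL$ be its generator and $\eta^x$ its exit time from $\cO$. If the generator involves the gradient, we put $m=d$ and $Ju=(u,\partial_1u,\dots,\partial_du)$. Otherwise we may put $m=0$ and $Ju=u$. We assume that
\[
f(x,v)=\sum_{l\in\N^{m+1}}c_l(x)v^l,\qquad v=(v_0,\dots,v_m),
\]
and we set $|f|_r:=\sum_l\|c_l\|_\infty r^{|l|}$. The coefficient $c_0=f(\cdot,0)$ is the \emph{source term}. If $v$ is a function, $f(v)$ stands for $x\mapsto f(x,v(x))$. The following assumption is always in force.

\begin{assumption}\label{ass:basic}
\emph{(i)} The coefficients $\mu,\sigma$ are Lipschitz and $h$ is continuous.\\
\emph{(ii)} The functions $c_l$ are continuous on $\bar\cO$, and $|f|_r<\infty$ for all $r>0$.
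\end{assumption}

This covers all polynomials in $u$ and $b_i\cdot Du$ with coefficients and vector fields $b_i$ continuous on $\bar\cO$. We define
\[
\varphi_\beta(x):=\E\big[e^{-\beta\eta^x}h(X^x_{\eta^x})\big],\qquad
G_\beta g(x):=\E\Big[\int_0^{\eta^x}e^{-\beta t}g(X^x_t)\,dt\Big].
\]
In all cases below $G_01$ is bounded. A \emph{solution} of \eqref{eq:pde} is a bounded Borel function $u$, belonging to $\cC^1(\bar\cO)$ if $m=d$, such that
\begin{equation}\label{eq:mild}
u=\varphi_\beta+G_\beta\big(\beta u+f(Ju)\big).
\end{equation}
By the resolvent identity, this property does not depend on $\beta\ge0$. A continuous solution is a viscosity solution, see \cite[proof of Theorem~3.1]{AC}.

\subsection{Estimators and Transitions}

A \emph{state} $\xi$ is a point $x\in\cO$ or a marked point $(x,i)$ with $0\le i\le m$. We regard an $\R^{m+1}$-valued function on $\cO$ as a real function of marked points. We put
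\[
V(\xi):=1~~\text{if }m=0,\qquad V(\xi):=1+1/\delta(x)~~\text{if }m=d.
\]

We consider random procedures started from a state $\xi$. A procedure may run \emph{particles}. A particle follows the diffusion up to a stopping time, is absorbed at the boundary, and carries weights computed from its path and from $h$. A procedure may also \emph{read} the value at a point of a coefficient $c_l$ or of another given function, draw auxiliary random variables, and call other procedures. Distinct calls use independent randomness, and everything is jointly measurable in $\xi$. We denote by $P^\xi$ the total number of particles and by $N^\xi$ the total number of readings.

\begin{definition}\label{def:est}
Consider a procedure such that $\E[N^\xi]\le C$ and $\E[P^\xi]\le CV(\xi)$ for all $\xi$.

(i) It is an \emph{estimator} $\hat z$ of a function $z$ if it returns a real number $\hat z^\xi$ with
\[
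\E[\hat z^\xi]=z(\xi),\qquad \|\hat z\|_q:=\sup_\xi\|\hat z^\xi\|_{L^q}\le C.
\]

(ii) It is a \emph{transition} $\hat T$ for a linear operator $T$ if it returns a weight and a state $\hat T^\xi=(w^\xi,Y^\xi)$ such that, for all bounded Borel $g$,
\[
\E[w^\xi g(Y^\xi)]=Tg(\xi),\qquad \|\hat T\|_q:=\sup_\xi\|w^\xi\|_{L^q}\le C,\qquad \E[V(Y^\xi)]\le CV(\xi)^{1/2}.
\]
We also write $\|\hat T\|_1:=\sup_\xi\E|w^\xi|$, so that $\|T\|\le\|\hat T\|_1\le\|\hat T\|_q$.
\end{definition}

When a weight is zero we may take for $Y^\xi$ a fixed state. The basic example is a single particle with an independent exponential lifetime $\tau$ of rate $\beta$. For $m=0$,
\begin{equation}\label{eq:basic}
h(X^x_{\eta^x})\ind_{\eta^x\le\tau}\qquad\text{and}\qquad\big(\beta^{-1}\ind_{\tau<\eta^x},X^x_\tau\big)
\end{equation}
are an estimator of $\varphi_\beta$ and a transition for $G_\beta$.

Estimators can be added and multiplied. A transition can be followed by an estimator, giving the estimator $w\,\hat z^{Y}$ of $Tz$, or by another transition. Its weight can be multiplied by an estimator started from $Y$. A sum of $n$ operators is sampled by choosing one uniformly and multiplying the weight by $n$. By conditional independence, and since $V\ge1$, these operations preserve Definition~\ref{def:est}, and $\|\cdot\|_q$ is submultiplicative.

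We need one more operation, which we call \emph{selection}. Given finitely many weighted states $(w_j,Y_j)$, let $s=\sum_j|w_j|$, choose $j$ with probability $|w_j|/s$ and return $(w,Y)=(s\operatorname{sgn}w_j,Y_j)$. If $s=0$, return the weight $0$. The conditional mean of $wg(Y)$ is $\sum_jw_jg(Y_j)$, and
\begin{equation}\label{eq:select}
|w|=\sum_j|w_j|,\qquad V(Y)\le C+\sum_jV(Y_j)\ind_{w_j\ne0}.
\end{equation}

\begin{lemma}\label{lem:calc}
Let $\hat z$ be an estimator of $z$, $\hat T$ a transition for $T$, and $\eps>0$.\\
\emph{(i)} The function $z$ has an estimator of norm at most $\|z\|_\infty+\eps$.\\
\emph{(ii)} The operator $T$ has a transition of $q$-norm at most $\|\hat T\|_1+\eps$.\\
\emph{(iii)} Suppose that $T$ maps a space of functions of states into itself and $\|\hat T\|_q\le1/2$. If $\hat F$ is an estimator or a transition for $F$, then $(I-T)^{-1}F$ has one of $q$-norm at most $2\|\hat F\|_q$.\\
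The new procedures and their constants are determined by the old ones and by $\eps$.
\end{lemma}

\begin{proof}
For i.i.d.\ variables $Z_j$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\Big\|\frac1n\sum_{j\le n}Z_j-\E[Z_1]\Big\|_{L^q}\le C_qn^{-1/2}\|Z_1\|_{L^q}.
\end{equation}
For (i), average $n$ copies of $\hat z$. For (ii), take $n$ copies $(w_j,Y_j)$, select among the $(w_j/n,Y_j)$, and apply \eqref{eq:MZ} to $|w_j|$.

For (iii), draw $k\in\N$ with probability $2^{-k-1}$, apply $\hat T$ $k$ times and then $\hat F$, and multiply by $2^{k+1}$. The mean and the norm are as claimed. The successive states satisfy $\E[V(Y_{k+1})]\le C\,\E[V(Y_k)]^{1/2}$ with $C\ge1$. By induction $\E[V(Y_k)]\le C^2V(\xi)^{1/2}$ for all $k\ge1$. The remaining bounds follow because the random index $k$ has finite mean.
\end{proof}

Let $p_l:=2^{-|l|-m-1}$. This is a probability distribution on $\N^{m+1}$ with $\sum_l|l|p_l=m+1$.

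\begin{lemma}\label{lem:taylor}
Let $K,M\ge1$, $|f|_{8K}\le M$ and $A:=4^{m+1}M$. Suppose that $\bar v$ has an estimator and $\|\bar v\|_\infty\le3K/2$. Then the coefficients of the expansion $f(\bar v+z)=\sum_l\gamma_lz^l$ have estimators with $\|\hat\gamma_l\|_q\le Ap_l$ and with constants independent of $l$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calc}, $\bar v$ has an estimator of norm at most $2K$. We have $\gamma_l=\sum_k\binom{k+l}{l}c_{k+l}\bar v^k$. Draw $k$ with probability $p_k$, estimate the $k$th term with $|k|$ independent calls, and divide by $p_k$. Given $k$, the $L^q$ norm is at most
\[
p_k^{-1}\,2^{|k|+|l|}\,M(8K)^{-|k|-|l|}(2K)^{|k|}\le2^{m+1}M2^{-|l|}=Ap_l.\qedhere
\]
\end{proof}

Taking $\bar v$ constant, we see that the first and second $v$-derivatives of $f$ are bounded by $A$ on $\cO\times[-3K/2,3K/2]^{m+1}$.

\subsection{The Branching Mechanism}

All our representations are obtained by bringing \eqref{eq:mild} to the form \eqref{eq:fix} below.

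\begin{proposition}\label{prop:close}
Let $\hat\gamma_l$ be as in Lemma~\ref{lem:taylor} and $Q(z):=\sum_{|l|\ge2}\gamma_lz^l$. Suppose that a Borel function $z$ satisfies
\begin{equation}\label{eq:fix}
z=e+Tz+UQ(z),
\end{equation}
where $e$ has an estimator and $T,U$ have transitions with $\|\hat T\|_q\le1/4$ and $\|\hat U\|_q\le B$, $B\ge1$. If
\[
\|z\|_\infty\le\big(128(m+1)AB\big)^{-1},
\]
then $z$ has an estimator. It is determined, together with its constants, by $A$, $B$ and the given procedures and their constants.
\end{proposition}

\begin{proof}
(i) Put $\kappa=1/(4(m+1))$ and $\rho=\kappa/(4AB)$, so that $\|z\|_\infty\le\rho/8$. By \eqref{eq:fix}, $\|e\|_\infty\le(1+\frac14+AB\rho)\rho/8\le3\rho/16$. By Lemma~\ref{lem:calc} we may assume $\|\hat e\|_q\le\rho/4$. We define recursively
\begin{equation}\label{eq:psi}
\psi^\xi:=\hat e^\xi+
\begin{cases}
2w\,\psi^{Y},\quad(w,Y)=\hat T^\xi,&\text{with probability }1/2,\\[1mm]
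\displaystyle\frac{w\,\hat\gamma_l^{Y}}{\kappa p_l}\prod_{i=0}^m\prod_{j=1}^{l_i}\psi_j^{(Y,i)},\quad(w,Y)=\hat U^\xi,&\text{with probability }\kappa p_l,~|l|\ge2,\\[1mm]
0&\text{otherwise,}
\end{cases}
\end{equation}
where the calls on the right are conditionally independent. The recursive calls form a Galton--Watson tree with mean offspring at most $\frac12+\kappa(m+1)=\frac34$. Hence the recursion stops almost surely, and the mean number of readings is bounded.

(ii) Let $\psi_{[0]}=0$, and define $\psi_{[n+1]}$ by \eqref{eq:psi} with $\psi_{[n]}$ on the right. If $\|\psi_{[n]}\|_q\le\rho$, then
\[
\|\psi_{[n+1]}\|_q\le\rho/4+\rho/2+AB\rho^2/\kappa=\rho.
\]
Almost surely $\psi^\xi_{[n]}=\psi^\xi$ for large $n$. Thus $\|\psi\|_q\le\rho$, and $z_n:=\E[\psi_{[n]}]$ converges to $\E[\psi]$ by uniform integrability. Moreover $z_{n+1}=e+Tz_n+UQ(z_n)$. On the ball of radius $\rho$, this map has Lipschitz constant at most $\frac14+AB(m+1)\rho<1$. Since $z$ is a fixed point in the ball, $z_n\to z$. Therefore $\E[\psi^\xi]=z(\xi)$.

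(iii) Let $s_n$ be the expected sum of $V$ over the starting states of the calls of generation $n$. By Definition~\ref{def:est}, the expected sum of $V$ over the children of a call at $\xi'$ is at most $CV(\xi')^{1/2}$. The Cauchy--Schwarz inequality gives
\[
s_{n+1}\le C\big(s_n(3/4)^n\big)^{1/2}\le\tfrac12s_n+\tfrac12C^2(3/4)^n.
\]
Hence $\sum_ns_n\le2V(\xi)+4C^2$. Apart from its recursive calls, a call at $\xi'$ uses on average at most $CV(\xi')$ particles. This gives the bound on $\E[P^\xi]$.
\end{proof}

\section{Semi-Linear PDEs without Gradient Non-Linearity}\label{sec:free}

In this section $m=0$. We need neither ellipticity nor regularity of the boundary.

\begin{assumption}\label{ass:free}
There is $\Lambda\ge0$ such that $\partial_vf\le\Lambda$ on $\cO\times\R$ and $\omega:=1+(1+\Lambda)G_{-\Lambda}1$ is bounded.
\end{assumption}

\begin{theorem}\label{thm:free}
Suppose Assumption~\ref{ass:free} holds. Let $b:=1\vee\|h\|_\infty\vee\|c_0\|_\infty$, $K\ge b\|\omega\|_\infty$ and $M\ge1\vee|f|_{8K}$. Then PDE~\eqref{eq:pde} has a unique solution $u$, and there is a procedure, reading only the coefficients $c_l$, whose output satisfies
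\[
\E[\psi^x]=u(x),\qquad \E|\psi^x|^q+\E[N^x]+\E[P^x]\le C,\qquad x\in\cO.
\]
The constant $C$ and the parameters of the procedure depend only on $(q,K,M)$.
\end{theorem}

\begin{proof}
(i) Take $\beta=A=4M$ and $\theta=1-1/(\beta K)$. The resolvent identity reads $(\beta+\Lambda)G_\beta G_{-\Lambda}1=G_{-\Lambda}1-G_\beta1$. Together with $\E[e^{-\beta\eta}]+\beta G_\beta1=1$, it gives
\begin{equation}\label{eq:omega}
(\beta+\Lambda)G_\beta\omega=\omega-\E[e^{-\beta\eta}]-G_\beta1\le\omega-1/\beta\le\theta\omega.
\end{equation}
Let $\Phi(v):=\varphi_\beta+G_\beta(\beta v+f(v))$. On $[-K,K]$, the slope of $v\mapsto\beta v+f(x,v)$ lies in $[0,\beta+\Lambda]$. If $|v|\le b\omega$, it follows that
\[
|\Phi(v)|\le b\big(\E[e^{-\beta\eta}]+G_\beta1+(\beta+\Lambda)G_\beta\omega\big)=b\omega.
\]
By \eqref{eq:omega}, $\Phi$ is a $\theta$-contraction of $\{|v|\le b\omega\}$ for the norm $\|v/\omega\|_\infty$. Its fixed point $u$ is a solution, and $u_n:=\Phi^n(0)$ satisfies $\|u-u_n\|_\infty\le K\theta^n$. The same argument with larger $b,K,M$ gives uniqueness among bounded functions. By \eqref{eq:basic}, Lemma~\ref{lem:taylor} and induction, each $u_n$ has an estimator with constants depending only on $(n,q,K,M)$.

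(ii) Fix $k\ge1$ with $2K\theta^k\le1/8$. We expand $f$ at $\bar v=u_n$, for an $n$ chosen below, and put $T_1g:=G_\beta((\beta+\gamma_1)g)$. Then $z=u-u_n$ satisfies $z=u_{n+1}-u_n+T_1z+G_\beta Q(z)$. Iterating the linear term, we obtain \eqref{eq:fix} with
\[
T=T_1^k,\qquad U=\sum_{j<k}T_1^jG_\beta,\qquad e=\sum_{j<k}T_1^j(u_{n+1}-u_n).
\]
We have $0\le\beta+\gamma_1\le(\beta+\Lambda)\wedge2\beta$. Lemma~\ref{lem:calc}(i) with $\eps=(2^{1/k}-1)\beta$ provides an estimator of $\beta+\gamma_1$ of norm at most $2^{1/k}(\beta+\Lambda)\wedge3\beta$. The resulting transition for $T$ satisfies
\[
\|\hat T\|_1\le2\big\|((\beta+\Lambda)G_\beta)^k1\big\|_\infty\le2K\theta^k\le1/8.
\]
By Lemma~\ref{lem:calc}(ii) we may assume $\|\hat T\|_q\le1/4$. Also $\|\hat U\|_q\le B:=k3^k$, which does not depend on $n$. We now choose $n$ with $K\theta^n\le1/(128AB)$ and apply Proposition~\ref{prop:close}. Every choice was made in terms of $(q,K,M)$.
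\end{proof}

\begin{remark}
For Brownian motion, $\omega$ is bounded if and only if $\Lambda<\lambda_1$, the first Dirichlet eigenvalue of $-\frac12\Delta$. This range of $\Lambda$ is optimal. Indeed, for $f(v)=\lambda_1v+1$ and $h=0$, integration against the first eigenfunction shows that there is no solution.
\end{remark}

\section{Semi-Linear PDEs with Gradient Non-Linearity}\label{sec:grad}

From now on $m=d$, and constants may depend on $q$, $\cO$ and $\cL$. We work under the regularity conditions of \cite[Assumption~4.2]{AC}.

\begin{assumption}\label{ass:reg}
The functions $\mu,\sigma,h$ belong to $\cC^{1,\alpha}(\bar\cO)$, the matrix $\sigma\sigma^\top$ is uniformly positive definite, and $\partial\cO$ is of class $\cC^2$.
\end{assumption}

We use the following linear theory, see \cite[Theorems~8.33, 8.34 and Corollary~9.18]{GT}, combined with the It\^o--Krylov formula. For $\beta\ge0$ and $g$ bounded Borel, $\phi=\varphi_\beta+G_\beta g$ is the unique function in $\cC^{1,\alpha}(\bar\cO)\cap\bigcap_{p<\infty}W^{2,p}_{\rm loc}(\cO)$ such that $\cL\phi-\beta\phi+g=0$ a.e.\ and $\phi=h$ on $\partial\cO$. Moreover,
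\begin{equation}\label{eq:schauder}
\|\phi\|_{1,\alpha}\le C_\beta\big(\|h\|_{1,\alpha}+\|g\|_\infty\big).
\end{equation}

\subsection{Probabilistic Representation}

For a solution $u$ we put $a^*:=(D_vf)(Ju)$. We call $u$ \emph{non-degenerate} if the linearized problem
\[
\cL\phi+a^*\cdot J\phi=0~~\text{in }\cO,\qquad\phi=0~~\text{on }\partial\cO,
\]
has only the solution $\phi=0$. We say that a procedure \emph{represents} $u$ if, for all $x\in\cO$, $1\le i\le d$ and all marked points $\xi$,
\begin{equation}\label{eq:rep}
\begin{gathered}
\E[\psi^{x,0}]=u(x),\qquad\E[\psi^{x,i}]=\partial_iu(x),\\
\E|\psi^\xi|^q+\E[N^\xi]+\E[P^{x,0}]\le C,\qquad\E[P^{x,i}]\le CV(x).
\end{gathered}
\end{equation}

A converse statement must exclude formulas such as $\psi^\xi=Ju(\xi)$, in which the answer is known in advance. We do so by asking that the formula remain valid when the source term is perturbed.

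\begin{definition}\label{def:robust}
A solution $u$ has a \emph{robust representation} if, for every $g\in\cC(\bar\cO)$, there are $t_0>0$ and random polynomials $t\mapsto\psi^\xi(t)$, of degree at most $N^\xi$, such that
\[
\sup_\xi\E[N^\xi]<\infty,\qquad\sup_{\xi,\,|t|\le t_0}\E|\psi^\xi(t)|^2<\infty,\qquad\E[\psi^\xi(t)]=Ju^t(\xi)~~\text{for }|t|\le t_0,
\]
where $u^t$ is a solution for the data $(f+tg,h)$ and $u^0=u$.
\end{definition}

Polynomial dependence on $t$ is automatic when the tree does not depend on the source term and the readings of $c_0$ enter once each, through sums and products. This is the case for the product formulas of \cite{AC}. We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:reg} holds. Let $u$ be a solution of PDE~\eqref{eq:pde} and $K:=1+\|Ju\|_\infty$.

\emph{(i)} If $u$ is non-degenerate, there are $\eps,C>0$ and a procedure with the following property. Given any data $(\tilde f,\tilde h)$ and any Borel function $\bar v$ such that
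\[
|\tilde f-f|_{8K}+\|\tilde h-h\|_{1,\alpha}\le\eps,\qquad\|\bar v-Ju\|_\infty\le\eps,
\]
it reads only $\bar v$ and the coefficients of $\tilde f$, and it represents, in the sense of \eqref{eq:rep}, a solution for the data $(\tilde f,\tilde h)$. For the data $(f,h)$ this solution is $u$, and the representation is robust.

\emph{(ii)} If $u$ is degenerate, it has no robust representation.
\end{theorem}

\begin{remark}
One can always take for $\bar v$ a polynomial with rational coefficients. The case $f=-\beta v_0$, $h=0$, $u=0$, $\bar v=0$ gives existence and representation for the equation $\cL u+\beta(F(u,Du)-u)=0$ of \cite{AC} with small $F$ and small boundary values, now with no decay of the $b_i$ at the boundary.
\end{remark}

For monotone generators the input $\bar v$ is not needed. Given $K,M\ge1$, we say that $(f,h,u)$ has \emph{size} $(K,M)$ if $u$ is a solution for $(f,h)$, $\|Ju\|_\infty\le K$ and $|f|_{8K}+\|h\|_{1,\alpha}\le M$.

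\begin{theorem}\label{thm:mono}
Suppose Assumption~\ref{ass:reg} holds and let $K,M\ge1$. Let $\cD$ be the set of triples $(f,h,u)$ of size $(K,M)$ with $\partial_{v_0}f\le0$ on $\cO\times[-K,K]^{d+1}$. There is a single procedure, reading only the coefficients $c_l$, which represents $u$ for every $(f,h,u)\in\cD$, with the same constant $C$.
\end{theorem}

\subsection{Automatic Differentiation up to the Boundary}

The next result removes the decay condition. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:ad}
For every $\beta\ge1$, the function $J\varphi_\beta$ has an estimator of norm at most $C_\beta\|h\|_{1,\alpha}$, with other constants independent of $h$. The operator $JG_\beta$ has a transition whose $q$-norm tends to $0$ as $\beta\to\infty$. Moreover, $G_0V$ is bounded.
\end{proposition}

An operator of small norm may have a transition with large $\|\cdot\|_1$, because weights of opposite signs sit at different points. We make them cancel by moving them to a finite set. The error is corrected exactly by calls to the gradient.

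\begin{lemma}\label{lem:merge}
Let $T_0$ map functions on $\cO$ to functions of marked points. Suppose that $T_0$ has a transition and $\|T_0\|\le1/16$. Then there is an operator $T$ on functions of marked points, with a transition satisfying $\|\hat T\|_q\le1/4$, such that $TJ\phi=T_0\phi$ for all $\phi\in\cC^1(\bar\cO)$. The construction depends only on $\hat T_0$ and its constants.
\end{lemma}

\begin{proof}
Let $\ell>0$ be small. By the interior ball condition, each $y\in\cO$ has a point $y^*$, depending measurably on $y$, with $B(y^*,2\ell)\subset\cO$ and $|y-y^*|=(2\ell-\delta(y))^+$. Fix a finite $\ell$-net $(x_k)$ of $\{x\in\cO:\delta(x)\ge2\ell\}$, and let $[y]$ be the first $x_k$ within distance $\ell$ of $y^*$. Then $|y-[y]|\le3\ell$. By convexity of balls, the segment from $[y]$ to $y$ lies in $\cO$, and $\delta\ge\ell\wedge\delta(y)$ on it.

Take $n$ copies $(w_j,Y_j)$ of $\hat T_0^\xi$ and independent uniform variables $t_j$ on $[0,1]$. Form the following weighted states:
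\begin{align*}
&\text{weight }\frac1n\sum_jw_j\ind_{[Y_j]=x_k}&&\text{at }(x_k,0),\text{ for each }k;\\
&\text{weight }\frac1n\,w_j\,(Y_j-[Y_j])_i&&\text{at }\big([Y_j]+t_j(Y_j-[Y_j]),\,i\big),\text{ for }j\le n,~1\le i\le d.
\end{align*}
Select one of them, and let $T$ be the operator so defined. The fundamental theorem of calculus gives $TJ\phi=T_0\phi$.

The weights of the first kind have means $T_0\ind_{\{[\cdot]=x_k\}}(\xi)$, whose absolute values sum to at most $\|T_0\|$. By \eqref{eq:select} and \eqref{eq:MZ},
\[
\|\hat T\|_q\le\tfrac1{16}+\big(C_q\,\#\{x_k\}\,n^{-1/2}+3d\ell\big)\|\hat T_0\|_q.
\]
This is at most $1/4$ if we choose first $\ell$ and then $n$. Finally, $V$ at the selected state is at most $C_\ell+\sum_jV(Y_j)$, so that $\hat T$ is a transition.
\end{proof}

\subsection{From an Approximation to an Exact Formula}\label{sec:exact}

Fix $K,M\ge1$ and $A=4^{d+1}M$. By Proposition~\ref{prop:ad}, we can fix $\beta\ge1$ such that $JG_\beta$ has a transition of $q$-norm at most $1/(2(d+1)A)$. For a Borel function $a:\cO\to\R^{d+1}$ with $\|a\|_\infty\le A$, define
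\[
L_av:=JG_\beta(a\cdot v),\qquad R_a:=(I-L_a)^{-1}JG_\beta,\qquad S_ag:=\beta(R_ag)_0.
\]
Then $\|L_a\|\le1/2$, $\|R_a\|\le1$, and $a\mapsto R_a$ is Lipschitz in operator norm. The function $\phi=S_ag$ satisfies $J\phi=\beta R_ag$ and
\begin{equation}\label{eq:S}
\beta\phi-\cL\phi-a\cdot J\phi=\beta g~~\text{in }\cO,\qquad\phi=0~~\text{on }\partial\cO.
\end{equation}
By \eqref{eq:schauder}, $S_a$ is a compact operator on the bounded Borel functions.

\begin{proposition}\label{prop:exact}
Let $\pi$ be a real polynomial with $\pi(1)=1$. There is $\eps_1=\eps_1(K,M,\pi)>0$ with the following property. Suppose that $(f,h,u)$ has size $(K,M)$, that
\begin{equation}\label{eq:pi}
\|\pi(S_{a^*})\|\le1/(32\beta),
\end{equation}
and that some $\bar v$ with $\|\bar v-Ju\|_\infty\le\eps_1$ has an estimator. Then $u$ is represented by a procedure. This procedure and its constant depend only on $K,M,\pi$ and on the estimator of $\bar v$ and its constants.
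\end{proposition}

\begin{proof}
(i) Take $\eps_1\le1/2$ and expand $f$ at $\bar v$ as in Lemma~\ref{lem:taylor}. Let $a=(\gamma_l)_{|l|=1}$ be the vector of first order coefficients, and write $R=R_a$, $S=S_a$. Put
\[
z=Ju-\bar v,\qquad g=\gamma_0-a\cdot\bar v+Q(z),\qquad\nu=(I-L_a)^{-1}J\varphi_\beta.
\]
Then $f(Ju)=a\cdot Ju+g$, and \eqref{eq:mild} becomes
\begin{equation}\label{eq:Ju}
Ju=\nu+\beta Ru+Rg.
\end{equation}
Its component of index $0$ reads $(I-S)u=\nu_0+\beta^{-1}Sg$. Writing $\pi(s)=1-(1-s)\pi_1(s)$, we deduce
\[
u=\pi(S)u+\pi_1(S)\big(\nu_0+\beta^{-1}Sg\big).
\]
Substituting in the right-hand side of \eqref{eq:Ju}, we get
\begin{equation}\label{eq:Ju2}
Ju=\nu+\beta R\pi_1(S)\nu_0+T_0u+Ug,\qquad T_0:=\beta R\pi(S),\quad U:=R\big(I+\pi_1(S)S\big).
\end{equation}

(ii) By Lemma~\ref{lem:taylor} and the choice of $\beta$, the operator $L_a$ has a transition of $q$-norm at most $1/2$. By Lemma~\ref{lem:calc}(iii), $\nu$ has an estimator and $R$ has a transition of $q$-norm at most $1$. Hence $T_0$ and $U$ have transitions of $q$-norm at most some $B=B(K,M,\pi)\ge1$, which does not depend on $\bar v$.

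Since $\|a-a^*\|_\infty\le(d+1)A\eps_1$, condition \eqref{eq:pi} gives $\|T_0\|\le1/16$ for $\eps_1$ small. Lemma~\ref{lem:merge} then yields $T$ with $T_0u=TJu=T\bar v+Tz$. Thus \eqref{eq:Ju2} is equation \eqref{eq:fix} with
\[
e=\nu+\beta R\pi_1(S)\nu_0+U(\gamma_0-a\cdot\bar v)+T\bar v-\bar v,
\]
and each term of $e$ has an estimator. If also $\eps_1\le(128(d+1)AB)^{-1}$, Proposition~\ref{prop:close} provides an estimator of $z$, hence of $Ju=\bar v+z$.

(iii) It remains to bound $\E[P^{x,0}]$ uniformly. By Lemma~\ref{lem:taylor}, $\beta u+f(Ju)$ now has an estimator. For the mark $0$ we use \eqref{eq:mild}: we run the single particle \eqref{eq:basic} and, if it dies inside $\cO$, we call this estimator at its final position. The mean number of particles is at most $1+C\beta G_\beta V(x)$, which is bounded by Proposition~\ref{prop:ad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
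Take $M=1+|f|_{8K}+\|h\|_{1,\alpha}$. By \eqref{eq:S} and non-degeneracy, $1$ is not an eigenvalue of the compact operator $S_{a^*}$. Let $s_1,\dots,s_n$ be its complex eigenvalues of modulus at least $1/2$, repeated according to algebraic multiplicity, and put
\[
\pi(s):=s^k\prod_{j=1}^n\frac{s-s_j}{1-s_j}.
\]
This polynomial is real and $\pi(1)=1$. The operator $\pi(S_{a^*})$ vanishes on the spectral subspace of $s_1,\dots,s_n$. On the complementary spectral subspace, $S_{a^*}$ has spectral radius less than $1/2$. Hence $\|\pi(S_{a^*})\|\le1/(64\beta)$ for $k$ large.

Let $\tilde\varphi_0$ be defined from $\tilde h$. The map $(\phi,\tilde f,\tilde h)\mapsto\phi-\tilde\varphi_0-G_0\tilde f(J\phi)\in\cC^1(\bar\cO)$ is continuously differentiable near $(u,f,h)$, for the norms of $\cC^1(\bar\cO)$, $|\cdot|_{8K}$ and $\|\cdot\|_{1,\alpha}$. Its derivative in $\phi$ at this point is an injective compact perturbation of the identity, so it is invertible. By the implicit function theorem, nearby data have a solution $\tilde u$ which depends continuously on them and equals $u$ at $(f,h)$. For $\eps$ small, $(\tilde f,\tilde h,\tilde u)$ has size $(K,M)$, satisfies \eqref{eq:pi}, and $\|\bar v-J\tilde u\|_\infty\le\eps_1$. We apply Proposition~\ref{prop:exact}, estimating $\bar v$ by reading it.

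Finally we check robustness. The coefficients influence the random choices only through selections, that is, through the weights of transitions. These weights involve $\hat\gamma_l$ only for $|l|=1$, and these estimators never read $c_0$. Hence the tree does not depend on $c_0$. Each reading of $c_0$ is used once, in a formula made of sums and products. Replacing $c_0$ by $c_0+tg$ therefore gives a polynomial in $t$ of degree at most $N^\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
(i) For $\kappa$ and then $C$ large, $\omega(x):=C-\exp(\kappa(x_1-\min_{\bar\cO}x_1))$ satisfies $\omega\ge1$ and $\cL\omega+A|\partial_1\omega|\le-1$. Let $\theta=\beta\|\omega\|_\infty/(1+\beta\|\omega\|_\infty)$. If $\|a\|_\infty\le A$ and $a_0\le0$, then
\[
(\beta-\cL-a\cdot J)(\theta\omega)\ge\theta(\beta\omega+1)\ge\beta\omega.
\]
By \eqref{eq:S} and the maximum principle \cite[Theorem~9.1]{GT},
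\begin{equation}\label{eq:contr}
|g|\le\omega\quad\Longrightarrow\quad|S_ag|\le\theta\omega.
\end{equation}
So \eqref{eq:pi} holds on all of $\cD$ with $\pi(s)=s^k$, for one large $k$. It remains to produce $\bar v$.

(ii) Let $f_K(x,v)$ be obtained from $f$ by projecting each $v_i$ onto $[-K,K]$. It is $A$-Lipschitz in each $v_i$ and non-increasing in $v_0$, and $f_K(Ju)=f(Ju)$. Put $v^{(0)}=0$, and let $v^{(n+1)}$ be the fixed point of the $\frac12$-contraction
\begin{equation}\label{eq:inner}
v\mapsto J\varphi_\beta+JG_\beta\big(\beta v^{(n)}_0+f_K(v)\big).
\end{equation}
Taking difference quotients one coordinate at a time, we write $f_K(v^{(n+1)})-f_K(Ju)=a\cdot(v^{(n+1)}-Ju)$ with $\|a\|_\infty\le A$ and $a_0\le0$. Then $v^{(n+1)}-Ju=\beta R_a(v_0^{(n)}-u)$. By \eqref{eq:contr}, $|v^{(n)}_0-u|\le K\theta^n\omega$. Hence $v^{(n)}\to Ju$ uniformly on $\cO$ and on $\cD$.

(iii) Call a family of functions indexed by $\cD$ \emph{approximable} if, for each $\eps>0$, a single procedure reading only constants and the $c_l$ estimates, for each triple, a function within $\eps$ of it, with constants uniform on $\cD$. Approximable families are uniformly bounded. They include the constants, the $c_l$ and the components of $J\varphi_\beta$. They are stable under sums, products, the components of $JG_\beta$, and uniform limits. By the Weierstrass theorem they are stable under projection onto $[-K,K]$. Since $|f|_{8K}\le M$, the series of $f$ converges on $[-K,K]^{d+1}$ uniformly over $\cD$, so they are stable under $v\mapsto f_K(v)$.

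Thus, if $v^{(n)}$ is approximable, so are the iterates of \eqref{eq:inner} started from $0$ and their uniform limit $v^{(n+1)}$. By (ii), $Ju$ is approximable. We conclude by Proposition~\ref{prop:exact}.
\end{proof}

\subsection{Necessity of Non-Degeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $u$ has a robust representation. Fix $g\in\cC(\bar\cO)$ and put $\phi_t=u^t-u$.

(i) We show that $\|J\phi_t\|_\infty=o(\sqrt t)$ as $t\downarrow0$. Fix $\xi$. Let $\Omega_0=\{N^\xi\le1\}$ and $\Omega_k=\{2^{k-1}<N^\xi\le2^k\}$ for $k\ge1$. The numbers $\eps_k:=(2^k\P(\Omega_k))^{1/2}$ satisfy $\sum_k\eps_k^2\le1+2\E[N^\xi]$.

By Lagrange interpolation, $F_k(t):=\E[\psi^\xi(t)\ind_{\Omega_k}]$ is a polynomial of degree at most $2^k$. By the Cauchy--Schwarz inequality, $|F_k|\le C2^{-k/2}\eps_k$ on $[-t_0,t_0]$. Bernstein's inequality states that a polynomial $F$ of degree at most $n$ satisfies $|F'(t)|\le n(t_0^2-t^2)^{-1/2}\sup_{[-t_0,t_0]}|F|$. Since $Ju^t(\xi)=\sum_kF_k(t)$, we obtain for $0<t\le t_0/2$
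\[
t^{-1/2}|J\phi_t(\xi)|\le C\sum_k\eps_k\min\big((2^kt)^{1/2},(2^kt)^{-1/2}\big).
\]
The sum of the minima is bounded uniformly in $t$. So the right-hand side is bounded uniformly in $(t,\xi)$. It tends to $0$ for each $\xi$, because $\eps_k\to0$.

Now $\phi_t=G_0g_t$ with $g_t:=f(Ju^t)-f(Ju)+tg$, and $\|g_t\|_\infty\le C\sqrt t$. By \eqref{eq:schauder}, $t^{-1/2}\phi_t$ is bounded in $\cC^{1,\alpha}(\bar\cO)$. By the Arzel\`a--Ascoli theorem, the convergence to $0$ is uniform in $\xi$.

(ii) The operator $\Theta:=a^*\cdot JG_0$ is compact on $\cC(\bar\cO)$. By Taylor's formula and (i),
\[
(I-\Theta)g_t=tg+O\big(\|J\phi_t\|_\infty^2\big)=tg+o(t)
\]
uniformly on $\bar\cO$. The range of $I-\Theta$ is closed, so it contains $g$. As $g$ is arbitrary, $I-\Theta$ is onto, hence injective by the Fredholm alternative. If $\phi$ solves the linearized problem, then $\phi=G_0(a^*\cdot J\phi)$, so $a^*\cdot J\phi$ is in the kernel of $I-\Theta$. Thus $\phi=0$, and $u$ is non-degenerate.
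\end{proof}

\begin{remark}\label{rem:nograd}
If $f$ does not depend on the gradient, the same proof applies with the mark $0$ alone. A robust representation of the values of $u$ then already forces non-degeneracy.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Example 1}

Consider $u''-u+u^3=0$ on $(-r,r)$, with the solution $u(x)=\sqrt2/\cosh x$ and the corresponding boundary values. It is observed in \cite[Section~5.1]{AC} that the product formula does not return this solution when $r\ge\operatorname{arcosh}\sqrt2$. The linearized equation $\phi''-\phi+6\phi/\cosh^2x=0$ has the odd solution $u'$, which does not vanish at $r$, and the even solution
\[
\phi(x)=\frac{\cosh^2x+3x\tanh x-3}{\cosh x}.
\]
The numerator is increasing on $[0,\infty)$ and vanishes at a single point $r_*\approx0.73$. By Theorem~\ref{thm:main} and Remark~\ref{rem:nograd}, $u$ has a robust representation if and only if $r\ne r_*$.

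\subsection{Example 2}

Consider the Burgers equation $\kappa\Delta u+u\,b\cdot Du+c=0$ with $\kappa>0$ and a constant vector $b$, under Assumption~\ref{ass:reg}. Every solution is non-degenerate. Indeed, a solution $\phi$ of the linearized problem satisfies $\operatorname{div}(\kappa D\phi+u\phi b)=0$. By \cite[Theorem~9.15]{GT} there is $\chi\in W^{2,2}\cap W_0^{1,2}$ with $\kappa\Delta\chi-u\,b\cdot D\chi=\phi$, and testing against $\chi$ gives $\int\phi^2=0$. Hence Theorem~\ref{thm:main} applies at every viscosity.

Likewise, Theorem~\ref{thm:mono} applies to every solution of the Hamilton--Jacobi--Bellman equation $\cL u-ru-\frac12|Du|^2+c=0$ with $r\ge0$. In neither equation does the gradient term vanish at the boundary.

\subsection{Example 3}

Consider the Poisson--Boltzmann equation $\frac12\Delta u=\kappa\sinh u$, $\kappa>0$, in a bounded domain contained in the slab $\{|x_1|<r\}$, for instance $(-r,r)^d$. Then $\E[\eta^x]\le r^2$, and Theorem~\ref{thm:free} applies with
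\[
\Lambda=0,\qquad K=(1\vee\|h\|_\infty)(1+r^2),\qquad M=1\vee\kappa\sinh(8K).
\]
For all values of $\kappa$, $r$ and $\|h\|_\infty$, a root mean square error $\eps\le1$ is reached with on average at most $C\eps^{-2}$ particles, where $C$ does not depend on $d$.

\section{Conclusions}

Neither the size of the problem nor the behaviour of the gradient term at the boundary prevents a branching representation with finite variance and finite mean population. For robust representations, the only obstruction is degeneracy of the solution.

The results have some limitations. Our constants are large, and we have made no numerical experiments. We count particles, and leave aside the error made in discretizing their paths. The constants of Section~\ref{sec:grad} depend on the dimension, notably through the net in Lemma~\ref{lem:merge}, and we have not proved an analogue of Theorem~\ref{thm:free} with gradient terms. Finally, Theorem~\ref{thm:main}(ii) does not cover schemes whose tree adapts to the source term.

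\appendix
\section{Proof of Proposition~\ref{prop:ad}}\label{app}

We begin with estimates on exit times. We denote by $\eta_r$ the exit time of $X^x$ from a ball $B(x,r)\subset\cO$.

\begin{lemma}\label{lem:exit}
For all $y\in\cO$ and $p\ge1$:\\
\emph{(i)} $\E[(\eta^y)^p]+\E|X^y_{\eta^y}-y|^{1+\alpha}\le C_p\,\delta(y)$, and $\|\eta_r\|_{L^p}\le C_pr^2$;\\
\emph{(ii)} $G_\beta1(y)\le\eps_\beta\,\delta(y)$, where $\eps_\beta\to0$ as $\beta\to\infty$;\\
\emph{(iii)} $G_0V(y)\le C\delta(y)^{1/2}$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:schauder}, $G_01\le C\delta$. For integer $p$, Kac's formula gives $\E[(\eta^y)^p]=p!\,G_0^p1(y)\le C_p\delta(y)$, and the other values of $p$ follow. Let $\bar y$ be a boundary point nearest to $y$. The function $|\cdot-\bar y|^{1+\alpha}$ is bounded in $\cC^{1,\alpha}(\bar\cO)$ uniformly in $\bar y$. By \eqref{eq:schauder}, $x\mapsto\E|X^x_{\eta^x}-\bar y|^{1+\alpha}$ has a uniformly bounded gradient. It vanishes at $\bar y$, so its value at $y$ is at most $C\delta(y)$. This gives the first claim.

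For a large fixed $\kappa$, the function $\phi(y)=e^{\kappa(y_1-x_1)/r}$ is bounded on $B(x,r)$ and satisfies $\cL\phi\ge cr^{-2}$ there. So the mean exit time from the ball is at most $Cr^2$ from every starting point. Kac's formula gives the second claim.

(ii) The functions $G_\beta1=G_0(1-\beta G_\beta1)$ are bounded in $\cC^{1,\alpha}(\bar\cO)$ and lie between $0$ and $1/\beta$. Hence they tend to $0$ in $\cC^1(\bar\cO)$. They also vanish on $\partial\cO$.

(iii) Let $\tilde\delta\in\cC^2(\bar\cO)$ be positive in $\cO$ and equal to $\delta$ near $\partial\cO$ \cite[Lemma~14.16]{GT}. By ellipticity,
\[
\cL\tilde\delta^{1/2}=\tfrac12\tilde\delta^{-1/2}\cL\tilde\delta-\tfrac18\tilde\delta^{-3/2}|D\tilde\delta\,\sigma|^2\le C-V.
\]
It\^o's formula and localization yield $G_0V\le\tilde\delta^{1/2}+CG_01\le C\delta^{1/2}$.
\end{proof}

Now fix $x$, drop it from the notation, and let $0<r\le\delta(x)/2$. We recall the construction of \cite{Th,TW}, with the uniform bounds that we need. Let $\nabla X$ be the tangent process,
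\[
d\nabla X_t=D\mu(X_t)\nabla X_t\,dt+\sum_iD\sigma_i(X_t)\nabla X_t\,dW^i_t,\qquad\nabla X_0=I,
\]
where $\sigma_i$ is the $i$th column of $\sigma$. Put $\chi(y)=1-4|y-x|^2/r^2$ and $\theta_t=r^{-2}\chi(X_t)^{-2}$. Define
\begin{gather*}
\zeta:=\eta_{r/2}\wedge\inf\Big\{t:\int_0^t\theta_s\,ds=1\Big\},\\
\cW_r:=\int_0^\zeta\theta_t\,dW_t^\top\sigma^{-1}(X_t)\nabla X_t,\qquad\cM_r:=\int_0^\zeta\theta_t\nabla X_t\,dt,
\end{gather*}
and $\cA_r\phi:=\E[e^{-\beta\eta_r}\phi(X_{\eta_r})\cW_r]$.

\begin{lemma}\label{lem:weight}
\emph{(i)} We have $\E[\cW_r]=0$, $\|\cW_r\|_{L^p}\le C_p/r$ and $\|\cM_r-I\|_{L^p}\le C_pr$ for all $p\ge1$. For every stopping time $s$ with $\zeta\le s\le\eta$,
\begin{equation}\label{eq:iso}
\E\Big[\Big(\int_0^s\sigma(X_t)\,dW_t\Big)\cW_r\Big]=\E[\cM_r].
\end{equation}
\emph{(ii)} If $\phi\in\cC^1(\bar\cO)$, then $\cA_r\phi\to D\phi(x)$ as $r\to0$.\\
\emph{(iii)} If $\phi$ is continuous on $\bar B(x,r)$ and is a classical solution of $\cL\phi=\beta\phi$ in $B(x,r)$, then $\cA_r\phi=D\phi(x)$.
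\end{lemma}

\begin{proof}
(i) In $B(x,r/2)$ we have $\cL\chi^{-n}\le C_nr^{-2}\chi^{-n-2}$. Hence $\chi(X_t)^{-n}\exp(-C_n\int_0^t\theta_s\,ds)$ is a positive local supermartingale before $\eta_{r/2}$, and
\[
\P\Big(\sup_{t<\zeta}\chi(X_t)^{-1}>\lambda\Big)\le e^{C_n}\lambda^{-n}\qquad\text{for all }n,\lambda\ge1.
\]
It follows that $\zeta<\eta_{r/2}$, that $\int_0^\zeta\theta_t\,dt=1$, and that $\int_0^\zeta\theta_t^2\,dt\le\sup_{t\le\zeta}\theta_t$ has $L^p$ norm at most $C_pr^{-2}$. Since $\theta\ge r^{-2}$, we have $\zeta\le r^2$, so $\|\sup_{t\le\zeta}|\nabla X_t-I|\|_{L^p}\le C_pr$. The claims follow from the Burkholder--Davis--Gundy inequality and It\^o's isometry.

(ii) By Lemma~\ref{lem:exit}(i), $e^{-\beta\eta_r}\phi(X_{\eta_r})=\phi(x)+D\phi(x)\int_0^{\eta_r}\sigma(X_t)\,dW_t+o(r)$ in $L^2$. Now apply (i).

(iii) The function $\phi$ is of class $\cC^3$ in the ball \cite[Theorem~6.17]{GT}. By It\^o's formula and the differentiated equation, $\cN_t:=e^{-\beta t}D\phi(X_t)\nabla X_t$, stopped at $\zeta$, is a local martingale. It is dominated by $C\sup_{t\le\zeta}|\nabla X_t|$, so it is a martingale. Also $e^{-\beta t}\phi(X_t)$, stopped at $\eta_r$, is a bounded martingale. By optional stopping and It\^o's isometry,
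\[
\cA_r\phi=\E\big[e^{-\beta\zeta}\phi(X_\zeta)\cW_r\big]=\E\Big[\int_0^\zeta\theta_t\cN_t\,dt\Big]=\E\Big[\cN_\zeta\int_0^\zeta\theta_t\,dt\Big]=D\phi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ad}]
The function $G_0V$ is bounded by Lemma~\ref{lem:exit}(iii). Hence for the mark $0$ we can use \eqref{eq:basic}, whose weight is at most $1/\beta$. For a mark $i\ge1$ we take the $i$th component of the row vectors constructed below.

Write $\delta=\delta(x)$, $r_k=2^{-k-1}\delta$, $s_k=\eta_{r_k}$, $\cW^k=\cW_{r_k}$ and $n=\lceil V(x)\rceil$. Rosenthal's inequality for i.i.d.\ variables $Z_j\ge0$ reads $\E(\frac1n\sum_jZ_j)^q\le C_q((\E Z_1)^q+n^{1-q}\E Z_1^q)$. As $n\ge1/\delta$, it shows that
\begin{equation}\label{eq:ros}
\E[Z_1^p]\le c^p\delta^{1-p}\text{ for }p\in\{1,q\}\quad\Longrightarrow\quad\Big\|\frac1n\sum_{j\le n}Z_j\Big\|_{L^q}\le C_qc.
\end{equation}

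\medskip\noindent\textsl{First step: decomposition over scales.}
Let $\phi=G_\beta g$ with $g$ bounded Borel. Let $\phi_k$ be the classical solution of $\cL\phi_k=\beta\phi_k$ in $B(x,r_k)$ with boundary values $\phi$ \cite[Theorem~6.13]{GT}. We apply Lemma~\ref{lem:weight}(iii) with the radii $r_k$ and $r_{k+1}$, and then optional stopping:
\[
\cA_{r_k}\phi=D\phi_k(x)=\cA_{r_{k+1}}\phi_k=\E\big[e^{-\beta s_k}\phi(X_{s_k})\cW^{k+1}\big].
\]
By the strong Markov property, $e^{-\beta s_k}\phi(X_{s_k})=\E[\int_{s_k}^\eta e^{-\beta t}g(X_t)\,dt\,|\,\cF_{s_k}]$. Summing the differences $\cA_{r_k}\phi-\cA_{r_{k-1}}\phi$ and using Lemma~\ref{lem:weight}(ii), we obtain
\begin{equation}\label{eq:scales}
DG_\beta g(x)=\E\Big[\cW^0\int_{s_0}^\eta e^{-\beta t}g(X_t)\,dt\Big]+\sum_{k\ge1}\E\Big[\cW^k\int_{s_k}^{s_{k-1}}e^{-\beta t}g(X_t)\,dt\Big].
\end{equation}

\medskip\noindent\textsl{Second step: at most one particle for the series.}
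Draw $k\ge1$ with probability $r_k/\operatorname{diam}(\cO)$. With the remaining probability put $w_*=0$. Given $k$, draw $\tau$ with density $\rho_k(t)=r_k^2/(r_k^2+t)^2$, run a particle up to $\tau\wedge s_{k-1}$, and put
\[
w_*:=\frac{\operatorname{diam}(\cO)}{r_k}\,\frac{e^{-\beta\tau}}{\rho_k(\tau)}\,\cW^k\,\ind_{s_k<\tau<s_{k-1}},\qquad Y_*:=X_{\tau\wedge s_{k-1}}.
\]
Then $\E[w_*g(Y_*)]$ is the series in \eqref{eq:scales}. Since $|w_*|\le Cr_k|\cW^k|(1+s_{k-1}/r_k^2)^2$, the two lemmas give $\|w_*\|_{L^q}\le C$. They also give
\[
\E|w_*|\le\sum_{k\ge1}\E\big[|\cW^k|\,(s_{k-1}\wedge\beta^{-1})\big]\le C\sum_{k\ge1}\min\Big(r_k,\frac1{\beta r_k}\Big)\le C\beta^{-1/2}.
\]
Finally $\P(w_*\ne0)\le C\delta$ and $V(Y_*)\le2V(x)$, so $\E[V(Y_*)\ind_{w_*\ne0}]\le C$.

\medskip\noindent\textsl{Third step: $n$ particles for the first term.}
Let now $\tau$ be exponential with rate $\beta$. Run a particle up to $\bar\tau=(s_0+\tau)\wedge\eta$, and put
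\[
w:=\beta^{-1}e^{-\beta s_0}\cW^0\ind_{\bar\tau<\eta},\qquad Y:=X_{\bar\tau}.
\]
Then $\E[wg(Y)]$ is the first term in \eqref{eq:scales}. Since $\delta(X_{s_0})\le2\delta$, Lemma~\ref{lem:exit} gives
\begin{equation}\label{eq:surv}
\P(\bar\tau<\eta\,|\,\cF_{s_0})=\beta G_\beta1(X_{s_0})\le2\beta\eps_\beta\delta,\qquad\E[V(Y)\ind_{\bar\tau<\eta}]\le C\beta\delta^{1/2}.
\end{equation}
As $\cW^0$ is $\cF_{s_0}$-measurable, $\E|w|^p\le C_p\eps_\beta\delta^{1-p}$ for $p\ge1$.

Take $n$ independent copies $(w_j,Y_j)$, and select among $(w_*,Y_*)$ and the $(w_j/n,Y_j)$. By \eqref{eq:select} and \eqref{eq:ros}, the selected weight is bounded in $L^q$ uniformly in $x$. By \eqref{eq:surv}, the mean of $V$ at the selected point is at most $C+Cn\beta\delta^{1/2}\le C_\beta V(x)^{1/2}$. We have used at most $n+1$ particles. So we have a transition for $JG_\beta$ with $\|\cdot\|_1\le C(\eps_\beta+\beta^{-1/2})$. Lemma~\ref{lem:calc}(ii) with $\eps=1/\beta$ turns it into one whose $q$-norm tends to $0$.

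\medskip\noindent\textsl{Fourth step: the boundary term.}
The function $\varphi_\beta$ is a classical solution of $\cL\varphi_\beta=\beta\varphi_\beta$ in $\cO$. For the particle of the third step, Lemma~\ref{lem:weight}(iii) and the strong Markov property give $D\varphi_\beta(x)=\E[e^{-\beta s_0}h(X_{\bar\tau})\ind_{\bar\tau=\eta}\cW^0]$. Put
\[
\Gamma:=e^{-\beta s_0}h(X_{\bar\tau})\ind_{\bar\tau=\eta}-h(x)-Dh(x)\int_0^{\bar\tau}\sigma(X_t)\,dW_t,\qquad H:=Dh(x)\cM_{r_0}+\Gamma\,\cW^0.
\]
By \eqref{eq:iso} and $\E[\cW^0]=0$, we have $\E[H]=D\varphi_\beta(x)$.

Extend $h$ to $\cC^{1,\alpha}(\R^d)$ with comparable norm \cite[Lemma~6.37]{GT}. The stochastic integral in $\Gamma$ equals $X_{\bar\tau}-x-\int_0^{\bar\tau}\mu(X_t)\,dt$, so Taylor's formula gives
\[
|\Gamma|\le C_\beta\|h\|_{1,\alpha}\big(\ind_{\bar\tau<\eta}+\eta+|X_\eta-x|^{1+\alpha}\big).
\]
We apply \eqref{eq:surv} and Lemma~\ref{lem:exit}(i) at $y=X_{s_0}$, and use that $\cO$ is bounded. This yields
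\[
\E\big[|\Gamma|^p\,\big|\,\cF_{s_0}\big]\le C_{\beta,p}\|h\|_{1,\alpha}^p(\delta+s_0^p),\qquad\text{hence}\qquad\E|\Gamma\cW^0|^p\le C_{\beta,p}\|h\|^p_{1,\alpha}\,\delta^{1-p}.
\]
By \eqref{eq:ros} and Lemma~\ref{lem:weight}(i), the average of $n$ independent copies of $H$ has $L^q$ norm at most $C_\beta\|h\|_{1,\alpha}$. It is the required estimator.
\end{proof}

\end{document}
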